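\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{Value sharing in bin packing games: a tax of one fifth suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Owners of identical bins and owners of items must divide the value of a joint
packing. The core of the resulting game may be empty. A long-standing
conjecture states that taxing coalitions at the rate $1/7$ always makes it
nonempty, and the lowest rate known to suffice was $1/4$. We lower it to $1/5$.
The proof builds, in polynomial time, a packing and prices for bins and items
that support a stable division of its value. It also shows that the integrality
gap of the configuration linear program for multiple subset sum with identical
bins is at most $5/4$. The conjecture itself remains open.
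\end{abstract}

\section{Introduction}

On April 26, 1956, the \textit{Ideal X} sailed from Newark to Houston with 58
identical boxes on deck. Standard containers went on to reshape trade, but a
small shipper can rarely fill one. Shippers and carriers therefore pool their
loads and their space. They must then divide the proceeds in such a way that no
group would rather trade on its own.

Faigle and Kern (1993) modelled this situation with two kinds of agents: some
own a bin of unit capacity, and the others own an item. A group is worth the
largest total size of its items that can be packed into its bins. As items are
indivisible, it may be impossible to give every group its worth. One then asks
for the lowest \textbf{tax rate} $\varepsilon$ at which every group can always
be given a fraction $1-\varepsilon$ of it. An example with two bins and four
items shows that this rate is at least $1/7$, and $1/7$ is conjectured to be the
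answer (see Faigle and Kern, 1998; Qiu and Kern, 2016).

We look at the problem from two sides. The first is taxation. Our main result
(Theorem 1) says that the rate $1/5$ always suffices. This removes almost half
of the distance between the best previous bound, $1/4$, and the conjectured
value. We do not prove the conjecture.

The second side is pricing. We fill the bins one at a time, following a fixed
order of priorities. From the items left at the end we infer which items are
scarce, and we price them accordingly. No feasible load is then worth more than
the price of its items plus the price of a bin, and all prices together come to
at most $5/4$ of the value packed (Theorem 2). Scaling the prices yields the
allocation in Theorem 1.

\subsection{Related literature}

The nearest result is due to Qiu and Kern (2016), first announced in Kern and
Qiu (2013). They prove that the rate $1/4$ suffices, which is, to our knowledge,
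the best general bound in the literature. It followed the rates $1/2$ (Faigle
and Kern, 1993), $1/3$ (Woeginger, 1995) and $35/108$ (Kern and Qiu, 2012).

Sharper results hold under restrictions. Kuipers (1998) proves the conjecture
when all items are larger than $1/3$. Faigle and Kern (1998) show that any
positive rate suffices once there are enough bins. Our bound holds for all item
sizes and any number of bins. Kern and Qiu (2014) study bins of different
capacities, to which our argument does not apply.

Computing the worth of a group is the multiple subset sum problem. Caprara et
al. (2000) give an approximation scheme for it, and Caprara et al. (2003) a fast
$3/4$-approximation. Approximating the best packing is not enough for our
purpose, as the tax rate depends on how that packing compares with fractional
ones.

Several of our tools are standard. Deriving allocations from dual prices goes
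back to Owen (1975), and Faigle and Kern (1993) brought the idea to this model.
Setting small items aside is common in the papers above. Choosing the fullest
available bin is the subset sum heuristic (e.g., Caprara and Pferschy, 2004),
and charging a set to the first chosen set that it meets is the usual analysis
of greedy set packing. Our allowances are weighting functions in the sense of
Johnson et al. (1974). What we add is the order of priorities, and the way in
which prices are fitted to the last few items.

Section 2 presents the model. Section 3 deals with taxation and Section 4 with
prices. Section 5 concludes. The proofs are gathered in an appendix.

\section{Bin packing problems}

A \textbf{bin packing problem} consists of $k\geq 1$ bins of capacity $1$ and a
finite set $I$ of items, with sizes $a_j\in(0,1]$. For $C\subset I$, let
$a(C)=\sum_{j\in C}a_j$. Sums of other vectors are written in the same way. We
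often denote an item and its size by the same letter, and we write
$x^+=\max\{x,0\}$.

A \textbf{configuration} is a nonempty set $C\subset I$ with $a(C)\leq 1$. Some
items \textbf{fit} together if they form a configuration. A \textbf{packing} $P$
is a family of at most $k$ disjoint configurations, and $a(P)$ is the total size
of its items. The \textbf{load} of a bin is the size of the configuration in it.

The following problem, taken from Faigle and Kern (1993), will serve as an
illustration.

\begin{example}
\label{ex}
There are two bins, three items of size $1/2$, and one item of size
$1/2+\delta$, where $0<\delta<1/6$. The best packing has value $3/2+\delta$.
\end{example}

\section{A taxation approach}

Let $N$ be the set of all bins and items. In the \textbf{bin packing game}, the
worth $v(S)$ of $S\subset N$ is the largest value of a packing of the items in
$S$ into the bins in $S$. For $\varepsilon\in[0,1)$, the
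\textbf{$\varepsilon$-core} is the set
\[
\left\{x\in\mathbb{R}^N : x(N)=v(N)\text{ and }x(S)\geq(1-\varepsilon)v(S)
\text{ for each }S\subset N\right\}.
\]

In Example \ref{ex}, six coalitions consist of a bin and two items of size
$1/2$, and two consist of a bin and the remaining item. Adding their
constraints, each with weight $1/4$, gives
$3/2+\delta\geq(1-\varepsilon)(7/4+\delta/2)$. Letting $\delta$ tend to zero,
no rate below $1/7$ works for all problems.

\begin{theorem}
\label{core}
The $1/5$-core of every bin packing game is nonempty.
\end{theorem}

The appendix derives Theorem \ref{core} from the result in the next section.

\section{A pricing approach}

Consider a price $u\geq 0$ for each bin and a price $\pi_j\geq 0$ for each item
$j$. These prices \textbf{cover} a configuration $C$ if $a(C)\leq u+\pi(C)$.

\begin{theorem}
\label{prices}
For each bin packing problem, one can find in polynomial time a packing $P$ and
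prices $(u,\pi)$ that cover all configurations and satisfy
\[
ku+\pi(I)\leq\tfrac54\,a(P).
\]
\end{theorem}

Prices that cover all configurations are the feasible solutions to the dual of
the configuration linear program. That program selects configurations
fractionally, with total weight at most $k$ and weight at most $1$ on each item,
so as to maximize the size packed. Its value is therefore at most
$\frac54 v(N)$.

Always choosing the largest configuration would not give Theorem \ref{prices}.
Take three bins, three items of size $3/10$, and three items slightly above
$1/2$. That rule puts the first three items together and packs about $19/10$,
whereas about $12/5$ is feasible. So items above $1/2$ need some priority.

Items of size at most $1/5$ are easily added at the end, so suppose that there
are none. An item is \textbf{big} if it exceeds $1/2$, and \textbf{regular}
otherwise. A configuration is regular if all its items are. The other items in a
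configuration with a big item are its \textbf{partners}. The \textbf{score} of
such a configuration is its size, minus $1/10$ if there are two partners.

We fill the bins one at a time with items not yet packed, until bins or items
run out. Each of the following phases lasts for as long as it has an eligible
configuration. Ties are broken arbitrarily.

\begin{enumerate}
\item Among the configurations with a big item and size at least $4/5$, choose
one of largest score.
\item Among the regular configurations of size above $9/10$, choose a largest
one.
\item Among the configurations with a big item, a partner and size at least
$11/15$, choose a largest one.
\item Among the regular configurations with three or more items and size at
least $4/5$, choose a largest one.
\item Among all configurations, choose a largest one.
\end{enumerate}

The resulting packing is the one in Theorem \ref{prices}, except for one case in
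which two of its bins are rearranged. In Example \ref{ex}, Phase 2 packs two
items of size $1/2$ and Phase 5 packs the big item. The proof then prices each
bin at $1/2+\delta$, each regular item at $1/4-\delta/2$, and the big item at
zero. The total is $7/4+\delta/2$, which matches the bound in Section 3.

\section{Conclusion}

The lowest tax rate that stabilizes all bin packing games lies between $1/7$ and
$1/5$. Our argument does not go further. Below $1/5$, bins with five items
appear, and several estimates in the appendix have no room to spare.

Any lower rate must also rely on the bins being identical. Take two bins of
capacities $1$ and $1/2$, and items of sizes $1/2$, $1/2$ and $1/2+\delta$. Then
$v(N)=1+\delta$. Give weight $1/2$ to the large bin with the first two items, to
the large bin with the third item, and to the small bin with each of the first
two items. This yields $1+\delta\geq(1-\varepsilon)(5/4+\delta/2)$, so unequal
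bins require a rate of at least $1/5$. We do not know whether that rate suffices
for them.

\section{Appendix}

\subsection*{Proof of Theorem \ref{core}}

Take $P$ and $(u,\pi)$ from Theorem \ref{prices}. Let $x$ give $\frac45u$ to
each bin and $\frac45\pi_j$ to each item $j$. Then $x(N)\leq a(P)\leq v(N)$. An
optimal packing for a coalition $S$ consists of disjoint covered configurations,
at most one for each bin in $S$. Hence $x(S)\geq\frac45v(S)$. Giving the
remainder $v(N)-x(N)$ to any agent yields an element of the $1/5$-core.

\subsection*{Proof of Theorem \ref{prices}: preliminaries}

It suffices to treat problems in which all items exceed $1/5$. Indeed, solve the
problem for those items, and then insert the others one at a time wherever they
fit. If all of them go in, price each at its size. If one does not, all $k$
loads exceed $4/5$, and we take $u=1$ and $\pi=0$.

So let all items exceed $1/5$. A configuration then has at most four items,
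which makes the procedure and the prices below computable in polynomial time. A
big item has at most two partners. If it has two, both are below $3/10$, one is
below $1/4$, and the configuration exceeds $9/10$.

If $k=1$, pack a largest configuration, and let $u$ be its size and $\pi=0$. For
$k\geq2$, run the procedure of Section 4. Let $P$ be the packing and $R$ the set
of \textbf{leftover} items. If $R=\varnothing$, take $u=0$ and $\pi=a$.
Otherwise all bins are filled, and we let $V$ be the smallest load. If
$V\geq4/5$, take $u=1$ and $\pi=0$.

From now on $V<4/5$, so Phases 1 and 2 have ended. Items packed in Phase 1, and
their bins, are called \textbf{early}. We use two facts throughout.

\begin{itemize}
\item A configuration was available when the first of the bins that it meets was
filled.
\item A configuration with a big item and size at least $4/5$ contains an early
item. If the big item is its only early item, the score of that item's bin is at
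least the score of the configuration.
\end{itemize}

The \textbf{cost} of a bin is $u$ plus the prices of its items. Its
\textbf{slack} is $\frac54\lambda$ minus its cost, where $\lambda$ always
denotes the load of the bin under discussion. We must cover all configurations
and make the total slack at least $\pi(R)$.

The \textbf{net size} of an item is its size minus its price. Thus a
configuration is covered when its net size is at most $u$. The
\textbf{shortfall} of a bin is $u$ minus its net size, and its slack is
$\lambda/4$ minus its shortfall. To give an item $z$ the \textbf{allowance} $g$
means to price it at $(z-g)^+$, so that its net size is $\min\{z,g\}$. Items
whose price is not specified have price zero. Note that an item priced at $1-u$
or more covers every configuration containing it.

Finally, suppose that $u\leq\frac54\lambda$ and that each of the $m$ items in a
bin has price $(\lambda-u)^+$. The cost is $\max\{u,m\lambda-(m-1)u\}$, so
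\begin{equation}
\label{first}
\begin{array}{c}
\text{the slack is nonnegative for $m=2,3,4$}\\
\text{whenever $u\geq\frac34,\ \frac78,\ \frac{11}{12}$, respectively.}
\end{array}
\end{equation}

\subsection*{Case 1: $V\geq11/15$}

Let $u=\frac54V\geq\frac{11}{12}$. Price each early partner at $1-u$, each early
big item at $(s+\frac1{10}-u)^+$, where $s$ is the score of its bin, and each
item packed in Phase 2 at $(\lambda-u)^+$. A configuration of size above $u$
meets a bin from Phase 1 or 2, and an item of the first such bin covers it.

An early bin with at most two items costs at most
\[
\max\{u,\lambda+\tfrac1{10}\}+1-u\leq\max\{1,\lambda+\tfrac{11}{60}\}
\leq\tfrac54\lambda,
\]
as $\lambda\geq4/5$. One with three items costs at most
$\max\{\frac{13}{12},\lambda+\frac16\}\leq\frac54\lambda$, as $\lambda>9/10$.
Bins from Phase 2 satisfy (\ref{first}), and all other bins cost $u$.

\subsection*{The remaining cases}

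From now on $V<11/15$. The last bin $B$ was then filled in Phase 5 and has load
$V$, and no configuration within $B\cup R$ exceeds $V$. Each leftover item
exceeds $1-V>4/15$, and $V>1/2$. No leftover regular item fits with a big item
in $B\cup R$, since together they would exceed $23/30$. Let $D$ be the largest
big item in $B\cup R$, if there is one. Then $D\leq V$, and $D$ was available at
every step.

An item is \textbf{late} if it was still unpacked when Phase 5 began. Suppose
that all late regular items exceed $4/15$, and list them as
$y_1\leq y_2\leq\cdots$. No three of them fit, by Phase 4. None fits with a late
big item, by Phases 1 and 3. So each bin from Phase 5 holds either a big item
alone or the two largest regular items then available. We may thus assume that
the leftover regular items come first in the list.

Let $\theta$ be the smallest $y_i$ such that $y_i>1/3$ and $y_1+2y_i>1$, with
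$\theta=\infty$ if there is none. If $y_3$ exists, it satisfies both conditions.
Hence
\begin{equation}
\label{theta}
\begin{array}{c}
\text{at most two of the $y_i$ are below $\theta$;}\\
y_1<\theta\text{ implies }y_1\leq\frac13;\qquad
y_2<\theta\text{ implies }y_1+y_2\leq\frac23.
\end{array}
\end{equation}
We call the outcome \textbf{crowded} if all late regular items exceed $4/15$ and
$\theta\leq V/2$.

\begin{lemma}
\label{split}
If the outcome is not crowded, one of the following holds.

$(a)$ $R$ consists of one item $y$, and $a(P)\geq4y$.

$(b)$ $D$ exists and $D\geq2/3$.

$(c)$ $D$ exists, $D<2/3$, and $R$ contains at most one regular item. If it
contains one, then $B$ contains a big item.
\end{lemma}

\noindent\textit{Proof.} Assume that $(b)$ fails. Suppose first that $R$
contains a regular item $y$ and that $B$ is regular. Then $B$ has two or three
items. If it had three, $t_1\leq t_2\leq t_3$, then $t_1+t_2<1/2$, so $y$ could
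replace $t_3$. This would give $y\leq t_3<1/3$, and $\{t_1,t_3,y\}$ would be a
configuration of size above $11/15$, which is impossible.

So $B=\{z,z'\}$ with $z\geq z'$, and every leftover regular item is at most
$z'\leq V/2$. In particular $V/2>1-V$, that is, $V>2/3$. A late item of size at
most $4/15$ would have been eligible in Phase 4 together with $B$, so there is
none. If $D$ exists, no late regular item fits with it, and
$\theta=y_1\leq V/2$. If $D$ does not exist and $|R|\geq2$, then
$\theta\leq y_3\leq V/2$. Both outcomes are crowded. Hence $R=\{y\}$ and
$a(P)\geq2V\geq4y$, which is $(a)$.

Otherwise $D$ exists and $D<2/3$, and only the bound on the number of leftover
regular items remains to be checked. If $B$ is a big item alone, then $V<2/3$
and these items exceed $1/3$. If $B$ is a big item $X$ with a partner, then
$X<8/15$ and they exceed $7/15$. Either way, two of them would exceed $V$.
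\hfill$\square$

\medskip

Under $(a)$, take $u=0$ and $\pi=a$. Cases 2, 3 and 4 below deal with crowded
outcomes, $(b)$ and $(c)$, respectively.

\subsection*{Case 2: the outcome is crowded}

Let $w$ be the largest $y_i$ not exceeding $V/2$, and let $u=\frac52w$ and
$d=w-\frac13$. Then
\[
\tfrac13<\theta\leq w<\tfrac{11}{30},\qquad w-\theta<d<\tfrac1{30},\qquad
u>\tfrac56.
\]
A big item below $3/5$ fits with $\theta$, so it is early. Thus Phase 3 is
empty.

Call a regular item \textbf{small} if it is at most $1-2\theta$, \textbf{large}
if it is at least $\theta$, and \textbf{medium} otherwise. Medium items exceed
$4/15$, and no late item is small. Small, medium and large items that are not
early receive the allowances $\frac w2$, $\frac{3w}4$ and $w$, respectively.

\medskip\noindent\textit{Early bins.} Let $c=\frac15-\frac w2$. Let $e=2c$ if
$w\leq7/20$, and $e=c$ otherwise. Price a sole partner at $1-u$, and each of two
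partners at $q=\frac3{10}-\frac w2$. Price the big item at
$(s+\frac1{10}-e-u)^+$, where $s$ is the score of its bin. If $w>7/20$, then
$q>1-u$. If $w\leq7/20$, all items below $3/10$ are small, and an item priced at
$q$ has net size at most $w/2$.

Every item below $1/4$ has price at least $c$. When $w\leq7/20$, so does every
item below $3/10$. Hence two partners of a big item have total price at least
$e$.

Let $C$ be a configuration with a big item and size above $u$, and consider the
first bin that it meets, which is early. If $C$ contains the big item of that
bin, it is covered, because $e<1/10$. If $C$ contains a partner from that bin,
we need only check the price $q$ with $w\leq7/20$. In that event, either $C$ has
two items and $a(C)\leq s\leq\frac9{10}\leq u+q$, or it has three and
$a(C)\leq1\leq u+q+c$.

An early bin with at most two items costs at most
\[
\max\{u,\lambda+\tfrac1{10}-e\}+1-u\leq\max\{1,\lambda+\tfrac15\}
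\leq\tfrac54\lambda.
\]
One with three items has $\lambda-\frac1{10}>\frac12+\theta$, so
$\lambda>14/15$. It costs
\[
\max\{u,\lambda-e\}+\tfrac35-w\leq\max\{\tfrac{23}{20},\lambda+\tfrac9{40}\}
\leq\tfrac54\lambda.
\]

\medskip\noindent\textit{Regular configurations.} If a triple has two large
items, the third is small. A quadruple has at least two small items, and three
if it has a large one. So each regular configuration has net size at most
$\frac52w$, or contains an item priced at $1-u$ or more.

\medskip\noindent\textit{Other bins with one or two items.} A big item alone
costs $u\leq\frac54V$. In a regular pair both items are at least $w$. This is
clear in Phase 2. In Phase 5 the two items are adjacent in the list, so if one
were below $w$, the load would be below $2w\leq V$. The shortfall of a pair is
thus $w/2\leq\lambda/4$.

At most one leftover large item $y$ has a positive price, as it must exceed
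$V/2$. If there is one, the item $w$ is also left over, and $B$ is a big item
alone. The slack of $B$ is then $\frac54(V-2w)\geq y-w$, which pays for $y$.

\medskip\noindent\textit{Regular bins with three or four items.} Such a bin was
filled in Phase 2 or 4. If it is a triple with a small item, it has a large item
too, as otherwise $\theta$ could replace its largest item. Let $\Gamma$ be the
sum of its allowances, and let $\Delta$ be $\Gamma$ minus its net size. A large
item contributes at most $w-\theta$ to $\Delta$, a medium item at most
$(\frac{11}4w-1)^+\leq d/4$, and a small item nothing. Denoting the classes by
their initials, the possibilities are as follows.
\[
\begin{array}{lcc}
\text{Items} & \Gamma & \text{Bound on }\Delta\\ \hline
\text{SSL, SSSS} & 2w & w-\theta\\
\text{SML, SSSM} & 9w/4 & w-\theta+d/4\\
\text{MMM} & 9w/4 & 3d/4\\
\text{SLL, MML, SSMM, SSSL} & 5w/2 & 2d
\end{array}
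\]
The slack is
\[
\sigma=\frac{\lambda-2w}4+(\Gamma-2w)-\Delta.
\]
If $\Delta>0$, the bin has an item strictly between $4/15$ and $w$. The late
item $w$ could not replace it, so $\lambda>1-w+\frac4{15}>\frac9{10}$. Then
$(\lambda-2w)/4>1/24>5d/4$. Also, $2d<w/4$. Hence $\sigma\geq0$ always, and
$\sigma\geq w/4$ unless $\Gamma=2w$. Moreover, a bin with a medium item
satisfies
\begin{equation}
\label{payer}
\sigma\geq\frac{\lambda-w}4-\max\left\{w-\theta+\frac d4,\frac{3d}4\right\}.
\end{equation}

\medskip\noindent\textit{Late medium items.} These are the $y_i$ below $\theta$.
They are left over, and it remains to pay for them. Call a medium item $z$
\textbf{critical} if it was packed in Phase 2 or 4 and, in case there are two
late medium items, $z+y_1+y_2\leq1$.

Suppose that there is a critical item $z$. If at most one late medium item has a
positive price, that price is below $w/4$, and the bin of $z$ pays for it. If
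two do, their total price is $y_1+y_2-\frac32w$, and the bin of $z$ has load at
least $z+y_1+y_2$. Using $z>1-2\theta$ and $y_1+y_2\leq2/3$,
\[
\frac{\lambda-w}4-\left(y_1+y_2-\frac32w\right)\geq\frac{3d+2(w-\theta)}4
\geq\max\left\{w-\theta+\frac d4,\frac{3d}4\right\}.
\]
By (\ref{payer}), the bin of $z$ pays for both.

Suppose that there is no critical item. Reset the prices of the late medium
items to zero, so that their net sizes are below $w$. This does not affect the
argument for configurations with a big item. Consider a regular configuration
with a late medium item and no item priced at $1-u$ or more. If it has at most
two items, or is a triple with a small item, it is covered. A triple with no
small item cannot contain a large item or two late medium items: it would then
either be too large or contain a critical item. So it has two other medium items
and is covered. A quadruple with three small items is covered. In a quadruple
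with two small items, the other two are medium and sum to less than $3/5$. Both
are late, since otherwise one would be critical.

Thus only quadruples $\{t,t',y_1,y_2\}$ with $t,t'$ small can be uncovered. If
there is one, then $y_1+y_2<3/5$, so $w\geq\theta>7/20$ and neither $t$ nor $t'$
is early. Pricing $y_2$ at $A=(y_1+y_2-\frac32w)^+$ covers all these quadruples.
The first bin that contains $t$ or $t'$ has $\lambda>y_1+y_2+\frac25$. If
$\Gamma>2w$ for that bin, then $\sigma\geq w/4>A$. If $\Gamma=2w$, then
\[
\sigma-\left(y_1+y_2-\tfrac32w\right)\geq
\tfrac14\left(\tfrac25+4\theta-3(y_1+y_2)\right)>0.
\]
So that bin pays for $y_2$.

\subsection*{Case 3: $D\geq2/3$ and the outcome is not crowded}

Every item of size at most $1-D$ is an early partner, and $1-D>4/15$. In
particular, no bin filled after Phase 1 has four items.

We shall choose $u\in[\frac56,\frac54V]$. Price each early partner at $1-u$ and
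each early big item at $(s-u)^+$, where $s$ is the score of its bin. A
configuration with two partners contains an item below $1/4$, so it is covered.
Any other configuration with a big item either is below $4/5$, or contains an
early partner, or is covered by its big item.

An early bin with at most two items costs at most
$\max\{1,\lambda+\frac16\}\leq\frac54\lambda$. In one with three items, the
smaller partner fits with $D$. Hence $\lambda-\frac1{10}>\frac23+\frac15$, and
the bin costs at most
$\max\{\frac76,\lambda+\frac7{30}\}\leq\frac54\lambda$.

It remains to cover the regular configurations without early items. Note that if
$D<7/10$, all regular items that are not early exceed $3/10$, and Phases 3 and 4
are empty.

\medskip\noindent\textit{Case 3a: $D\geq7/10$, or no bin holds three regular
items.} Let $u=\frac54V$. Price the regular items packed in Phases 2 and 5 at
$(\lambda-u)^+$, and those packed in Phases 3 and 4 at $(\frac9{10}-u)^+$.
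Configurations within $R$ are at most $V$. Any other remaining configuration is
covered by an item of the first bin that it meets.

If $D\geq7/10$, then $u\geq7/8$. So (\ref{first}) applies to the regular bins
from Phases 2 and 5, and a big item alone costs $u$. A bin from Phase 3 costs at
most $\max\{u,\frac9{10}\}$, and one from Phase 4 at most
$\max\{u,\frac{19}{20}\}$. All slacks are nonnegative.

\medskip\noindent\textit{Case 3b: $D<7/10$, and some bin holds three regular
items.} Let $u=5/6$. A regular item that is not early receives the allowance
$1/4$ if it is at most $V/2$, and $1/3$ otherwise. All these items exceed $1-V$,
so a triple of them has at most one item above $V/2$. Hence all configurations
are covered.

A regular triple bin has slack at least $\lambda/4-1/12>1/12$. Call the late
regular items of size at most $V/2$ \textbf{short}. Pairs without short items,
and big items alone, have nonnegative slack. As $\theta>V/2$, the short items
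satisfy (\ref{theta}). Let the \textbf{debt} be $\pi(R)$ minus the total slack
of the bins from Phase 5. We show that a triple bin pays it.

If there is no short item,at most one regular item $y$ is left over. If $y\leq2/5$, the debt is at most
$1/15$. If $y>2/5$, it lies in no triple without early items, and we may reset
its price to zero.

Otherwise, let $y$ be the last short item in the list. Ignoring the price of the
other short item, if any, the debt is at most $(1-V)/4\leq1/12$. To see this,
suppose first that $y$ is packed. Its bin then has net size $7/12$. (If the bin
holds both short items, each equals $1/3$.) So its slack is at least
$(V-1)/4$, and no other leftover has a positive price. Suppose next that $y$ is
left over. A pair of load $V$ would contain a short item, so $B$ is a big item
alone, with slack $\frac54V-\frac56$. At most one leftover regular item $y'$ is
not short, and $y+y'\leq V$. With or without $y'$, the prices in question sum to
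at most $V-\frac7{12}$, which again gives $(1-V)/4$.

This settles the case of one short item. With two, we must also deal with the
price $y_1-\frac14$. If an item $z$ of a regular triple bin satisfies
$z+y_1+y_2\leq1$, that bin has $\lambda>1-V+2y_1$. As $y_1\leq1/3$, its slack
exceeds
\[
\frac{1-V}4+\frac{y_1}2-\frac1{12}\geq\frac{1-V}4+y_1-\frac14,
\]
and it pays the whole debt. If there is no such $z$, reset the price of $y_1$ to
zero. Consider a triple without early items that contains $y_1$. One of its
other items is not late, and so belongs to a regular triple bin. By the absence
of $z$, the third item is below $y_2$, and so is not late either. Exchanging
their roles, both are below $y_2\leq V/2$. The triple thus has net size at most
$\frac13+\frac14+\frac14=u$, and it is covered.

\subsection*{Case 4: statement $(c)$ of Lemma \ref{split} holds}

Call a regular item that is not early \textbf{light} if it fits with $D$, and
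\textbf{heavy} otherwise. Heavy items exceed $1-D>1/3$. As $D$ is not early,
each light item is below $\frac45-D$, and any two light items sum to more than
$1-D$. So light items exist only if $D<3/5$, in which case heavy items exceed
$2/5$. Let $y$ be the leftover regular item, if there is one. It is heavy.

Each bin filled after Phase 1 is of one of three kinds:
\begin{itemize}
\item a big item of size at least $D$, alone or with a light partner;
\item two heavy items, each at least $y$ when $y$ exists;
\item a \textbf{rich} bin from Phase 2, with one heavy and two light items or
with four light items.
\end{itemize}
Indeed, $D$ could replace the big item in any bin from Phase 3 or 5. A regular
configuration of three or more items that are not early has two light ones. The
larger of two light items exceeds $(1-D)/2$, so together with $D$ it is eligible
in Phase 3. Thus at most one light item survives that phase, and Phase 4 is
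empty. In Phase 5, a regular configuration that is not a heavy pair is beaten by
$D$, alone or with a light partner.

Let $h$ be the smallest heavy item, with $h=1$ if there is none. A big item $X$
that fits with $h$ is early, and its bin has score at least $X+h$. So either it
has a single partner, of size at least $h$, or $h<2/5$ and it has two partners
and $\lambda\geq X+h+\frac1{10}$. If $y$ exists and no bin is rich, then $y=h$.

In each subcase below, leftover big items receive the allowance $D$, and so have
price zero.

\medskip\noindent\textit{Case 4a: no bin is rich, and $h\geq2/5$.} Let $u=D$.
Regular items receive the allowance $D/2$ if they are at least $h$, and $0$
otherwise. Big items receive $D/2$ if they fit with $h$, and $D$ otherwise. All
configurations are covered.

A bin with a regular item of size at least $h$ has no shortfall. Any other bin
has a big item $X$ that does not fit with $h$. It has no shortfall if $X\geq D$.
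If $X<D$, it is early, and its shortfall is below $1/6<\lambda/4$.

Suppose that $y$ exists. If a regular item of size at least $y$ is packed, its
bin has slack $\lambda/4\geq y/2\geq y-D/2$, which pays for $y$. Otherwise no
big item fits with $y$, and all other regular items have net size zero. We may
then reset the price of $y$ to zero.

\medskip\noindent\textit{Case 4b: $h<2/5$.} Then $D>3/5$, and there are no light
items. Let $u=D+\frac1{30}$ and $g=\frac{11}{60}+\frac h4$. Regular items
receive the allowance $g$ if they are at least $h$, and $1/60$ otherwise. Big
items receive $u-g$ if they fit with $h$, and $D$ otherwise. Configurations with
a big item are covered, and regular ones have net size at most
$2g+\frac1{60}<u$.

Consider a bin whose big item fits with $h$. With one partner it has no
shortfall. With two, its shortfall is
$g-\frac1{30}=\frac3{20}+\frac h4\leq\lambda/4$. Any other bin with a big item
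$X$ has shortfall at most $1/30$ if $X\geq D$. If $X<D$, it is early and has a
partner, and its shortfall is below $11/60<\lambda/4$. A heavy pair has
shortfall $D-\frac13-\frac h2\leq\frac h2\leq\lambda/4$.

If $y$ exists, its price is $\frac34h-\frac{11}{60}<\frac7{60}$. Then $B=\{D\}$,
whose slack $\frac D4-\frac1{30}$ exceeds $\frac7{60}$.

\medskip\noindent\textit{Case 4c: some bin is rich.} Then $D<3/5$ and $h>2/5$.
Let $u=\frac54D$, and let $t_1\leq t_2$ be the two smallest light items. A
regular item $z$ receives the allowance
\[
\begin{array}{ll}
D/2 & \text{if } z\geq h,\\
D/4 & \text{if } t_2\leq z<h,\\
D/8 & \text{if } t_1\leq z<t_2,\\
0 & \text{if } z<t_1.
\end{array}
\]
Call a big item \textbf{roomy} if it fits with $h$, or with $t_1$ and $t_2$
together. Roomy items are early. They receive the allowance $\frac34D$, and other
big items receive $D$. The partners of a big item have total net size at most
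$D/2$, and at most $D/4$ if it is not roomy. Regular configurations have net
size at most $D$. So all configurations are covered.

A bin of net size at least $D$ has nonnegative slack. This applies to heavy
pairs, and to bins whose big item is at least $D$ and not roomy. It also applies
to the bin of a roomy item. Indeed, by the choice of scores, such an item has
either one partner of size at least $t_2$, or two partners that sum to at least
$t_1+t_2$.

A bin whose big item $X$ is below $D$ and not roomy is early. Here $X>1/2$ and
$X>1-t_1-t_2>2D-\frac35$. Using the first bound when $D\leq14/25$ and the second
otherwise, the shortfall is at most $\frac54D-X\leq\frac15\leq\lambda/4$.
Finally, a rich bin has at most one item below $t_2$. Its shortfall is at most
$\frac38D<\frac9{40}<\lambda/4$.

This completes the proof if $y$ does not exist. If it does, its price is
$y-D/2<1/4$, so
\begin{equation}
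\label{last}
ku+\pi(I)\leq\tfrac54\,a(P)+\tfrac14.
\end{equation}
We claim that $B=\{D\}$. Otherwise $B=\{D,t\}$, with $t$ light and $D+t<11/15$.
All other light items then exceed $4/15$, and heavy items exceed $7/15$, so no
bin could be rich.

Now take a rich bin and move its largest light item to $B$. Then replace the
largest light item that remains in the rich bin by $y$. That bin now holds
either two heavy items, or $y$ and the two smallest members of a quadruple,
which sum to at most $1/2$. So the new packing $P'$ is feasible, and
\[
a(P')-a(P)>(1-D)-\left(\tfrac45-D\right)=\tfrac15.
\]
By (\ref{last}), $ku+\pi(I)\leq\frac54a(P')$, which concludes the proof.
\hfill$\square$

\section*{References}

\begin{description}
\item Caprara, A., Kellerer, H., Pferschy, U. (2000). The multiple subset sum
problem. \textit{SIAM Journal on Optimization} 11, 308--319.
\item Caprara, A., Kellerer, H., Pferschy, U. (2003). A 3/4-approximation
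algorithm for multiple subset sum. \textit{Journal of Heuristics} 9, 99--111.
\item Caprara, A., Pferschy, U. (2004). Worst-case analysis of the subset sum
algorithm for bin packing. \textit{Operations Research Letters} 32, 159--166.
\item Faigle, U., Kern, W. (1993). On some approximately balanced combinatorial
cooperative games. \textit{Mathematical Methods of Operations Research} 38,
141--152.
\item Faigle, U., Kern, W. (1998). Approximate core allocation for binpacking
games. \textit{SIAM Journal on Discrete Mathematics} 11, 387--399.
\item Johnson, D.S., Demers, A., Ullman, J.D., Garey, M.R., Graham, R.L. (1974).
Worst-case performance bounds for simple one-dimensional packing algorithms.
\textit{SIAM Journal on Computing} 3, 299--325.
\item Kern, W., Qiu, X. (2012). Integrality gap analysis for bin packing games.
\textit{Operations Research Letters} 40, 360--363.
\item Kern, W., Qiu, X. (2013). The 1/4-core of the uniform bin packing game is
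nonempty. In \textit{Computing and Combinatorics}. Springer.
\item Kern, W., Qiu, X. (2014). Note on non-uniform bin packing games.
\textit{Discrete Applied Mathematics} 165, 175--184.
\item Kuipers, J. (1998). Bin packing games. \textit{Mathematical Methods of
Operations Research} 47, 499--510.
\item Owen, G. (1975). On the core of linear production games.
\textit{Mathematical Programming} 9, 358--370.
\item Qiu, X., Kern, W. (2016). Approximate core allocations and integrality gap
for the bin packing game. \textit{Theoretical Computer Science} 627, 26--35.
\item Woeginger, G.J. (1995). On the rate of taxation in a cooperative bin
packing game. \textit{Mathematical Methods of Operations Research} 42, 313--324.
\end{description}

\end{document}
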